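# Hardy–Lieb–Thirring inequalities of every order: the exact range and sharp constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all exponents and power weights for which a Lieb–Thirring inequality holds for $(-\Delta)^s$ with the sharp Hardy–Rellich potential subtracted, in every dimension and for every real $s>0$. At the critical exponent we also find sharp constants: for all admissible moments of the second-order half-line operator, and for small moments of higher-order and fractional operators. These include both fourth-order operators studied by Ekholm and Enblom.

## 1. Introduction

Let $d\ge1$, $s>0$ and $\mathcal D=C_c^\infty(\mathbb R^d\setminus\{0\})$. Put
$$m_\ell(\xi)=4^s\left|\frac{\Gamma\big((\ell+\frac d2+s+i\xi)/2\big)}{\Gamma\big((\ell+\frac d2-s+i\xi)/2\big)}\right|^2,\qquad \mathcal C=\min\{m_0(0),m_1(0)\}.$$
By Herbst [He] and Yafaev [Y], $\mathcal C$ is the largest constant for which
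$$h[u]=\|(-\Delta)^{s/2}u\|^2-\mathcal C\,\big\||x|^{-s}u\big\|^2$$
is nonnegative on $\mathcal D$. It vanishes exactly when $s-d/2\in\{0,1,2,\dots\}$. Let $H$ be the operator of the closure of $h$. For $d=1$ and integer $s$, $H$ consists of two copies of a half-line operator. We study the inequality
$$\operatorname{tr}(H-V)_-^\gamma\le L\int_{\mathbb R^d}V^p|x|^\nu\,dx\quad(V\ge0),\qquad p=\gamma+\frac{d+\nu}{2s}.\tag{1}$$
Scaling forces this value of $p$. The case $p=1$ is called critical.

### Previous results

Inequality (1) is known in the following cases.

* Ekholm and Frank [EF1, EF2] treated $s=1$, for $d\ge3$ and on the half-line, including weights and the critical case. For $d=s=1$, $\gamma=\frac12$, $\nu=0$ they showed that the best constant lies between $0.533$ and $1.185$.
* Frank, Lieb and Seiringer [FLS] (for $s\le1$) and Frank [F1] (in general) treated $s<d/2$, $\nu=0$, $\gamma>0$.
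* Ekholm and Enblom [EE] treated $s=2$ and $p\ge1$, for $d=1$ with $0\le\nu<3$ and for $d=3$ with $\nu=0$. Their constants are unspecified. They remark, without proof, that their method extends to integer $s>d/2$ in odd dimensions.

Without the Hardy term, weighted inequalities go back to [EK]. The unweighted critical case is in [W, NW] for integer $s$, and in [F2] for $d=1$, $\frac12<s<1$.

To my knowledge no sharp constant in (1) was known with $\mathcal C>0$; see [CGW] for the status of $s=1$, $d\ge3$. The sharp one-dimensional results [HLT, RS, O] concern $-d^2/dx^2$ on the line, with no Hardy term or weight.

### New results

**Theorem 1.** *Let $d\ge1$, $s>0$, $\gamma\ge0$ and $\nu\in\mathbb R$, with $p>0$. Then (1) holds with a finite constant if and only if*
$$\gamma>0,\qquad \nu\ge0,\qquad p\ge1.\tag{2}$$
*In this case every $V\ge0$ with finite right side is infinitesimally form bounded with respect to $H$, and the negative spectrum of $H-V$ is discrete.*

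Now let $s>d/2$ and $p=1$, so that $0<\gamma\le1-\frac d{2s}$ and $\nu=2s-d-2s\gamma$. Let $L_\gamma$ be the best constant in (1), and put
$$L^{(1)}_\gamma=\sup_{x\ne0}|x|^{-\nu}(H+1)^{-1}(x,x),\qquad (H+1)^{-1}(x,x)=\sup_{0\ne u\in\mathcal D}\frac{|u(x)|^2}{h[u]+\|u\|^2}.$$
This is the best constant for the lowest eigenvalue alone.

**Theorem 2.**

*(a) If $d=s=1$, then for all $0<\gamma\le\frac12$,*
$$L_\gamma=L_\gamma^{(1)}=\sup_{r>0}r^{2\gamma}I_0(r)K_0(r).$$
*In particular the lower bound $0.533\ldots$ of [EF2] is the sharp constant for $\gamma=\frac12$.*

*(b) Let $s>d/2$. Assume either that $0<m_0(0)<m_1(0)$, or that $d=1$ and $s\in\mathbb N$. Then there is $\gamma_0=\gamma_0(d,s)>0$ such that*
$$L_\gamma=L_\gamma^{(1)}\qquad\text{for }0<\gamma<\gamma_0.$$
*Moreover $L_\gamma=(2seB\gamma)^{-1}+O(1)$ as $\gamma\to0$. Here $B=\frac12m_0''(0)|S^{d-1}|$ in the first case and $B=\frac12m_0''(0)$ in the second.*

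The hypothesis of (b) holds for all integers $s>d/2$ in odd dimensions, and for $\frac d2<s<\frac{d+1}2$ in every dimension (see Section 2). So it covers both operators of [EE], with $B=5/2$ for $d=1$ and $B=10\pi$ for $d=3$. By contrast, for $d^4/dx^4$ on the line the critical constant is strictly larger than the one-eigenvalue constant [FÖ].

I do not compute $\gamma_0$. The sharp constants for $p>1$, and for the unweighted fourth-order inequalities, are not determined here.

**Notation.** We write $-E_1\le-E_2\le\cdots$ for the negative min–max values of $h[u]-\int V|u|^2$ on $\mathcal D$, and set $E_j=0$ when the $j$-th value is not negative. The unitary Fourier transform on $\mathbb R^d$ is $f\mapsto\tilde f$.

## 2. A weighted embedding

Identify $x\neq0$ with the point $(\tau,\omega)=(\log|x|,x/|x|)$ of $M=\mathbb R\times S^{d-1}$, and write $u=|x|^{s-d/2}v$. Let $\hat v$ be the unitary Fourier transform in $\tau$. Let $v_\ell$ be the component of $v$ in the spherical harmonics of degree $\ell$, where $\ell\in\{0,1\}$ if $d=1$. As in [Y],
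$$\|(-\Delta)^{s/2}u\|^2=\sum_\ell\int m_\ell(\xi)\|\hat v_\ell(\xi)\|^2\,d\xi,\qquad \|u\|^2=\int_Me^{2s\tau}|v|^2.\tag{3}$$

This holds on $\mathcal D$ for every $s\ge0$. Indeed, for a spherical harmonic $Y$ of degree $\ell$ and $0<\operatorname{Re}z<d$, one has [SW, Ch. IV]
$$\int\tilde u(\zeta)|\zeta|^{-z}Y(\tfrac\zeta{|\zeta|})\,d\zeta=i^{-\ell}2^{d/2-z}\frac{\Gamma((\ell+d-z)/2)}{\Gamma((\ell+z)/2)}\int u(x)|x|^{z-d}Y(\tfrac x{|x|})\,dx.$$
Both sides are analytic in $\operatorname{Re}z<d$. Take $z=\frac d2-s-i\xi$ and apply Plancherel's theorem.

**Lemma 3.** *With $\Lambda=1+\ell+|\xi|$,*
$$m_\ell(\xi)\le C\Lambda^{2s},\qquad m_\ell(\xi)-\mathcal C\ge c\min(1,\xi^2)\Lambda^{2s}.$$
*If $0<m_0(0)<m_1(0)$, then also $m_\ell(\xi)-\mathcal C\ge c\Lambda^{2s}$ for $\ell\ge1$.*

*Proof.* Stirling's formula gives $m_\ell(\xi)\asymp\Lambda^{2s}$ for large $\Lambda$. So only bounded $\ell$ and $\xi$ need attention.

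Put $a=(\ell+\frac d2+s)/2$ and $b=a-s$. Then $|b+n|<a+n$ for all $n\ge0$. With $y=\xi^2/4>0$, the product formula for $\Gamma$ gives
$$\partial_y\log m_\ell=\sum_{n\ge0}\Big(\frac1{(b+n)^2+y}-\frac1{(a+n)^2+y}\Big)>0.$$
Thus $m_\ell$ is strictly increasing in $|\xi|$. Also $m_\ell''(0)>0$. This follows from the same formula if $m_\ell(0)>0$, and from the simplicity of the zeros of $1/\Gamma$ otherwise.

Finally, $m_\ell(0)=(b/a)^2m_{\ell+2}(0)$. Hence $m_\ell(0)\ge\mathcal C$ for all $\ell$. Under the extra hypothesis the inequality is strict for $\ell\ge1$. ∎

We now check the examples given after Theorem 2. Take $a,b$ as above with $\ell=0$, and let $g(z)=\Gamma(z+\frac12)/\Gamma(z)$, which is strictly increasing for $z>0$. The reflection formula gives
$$\sqrt{m_1(0)/m_0(0)}=|\cot\pi b|\;\frac{g(a)}{g(a-\frac{d-1}2)}.$$
Here $|\cot \pi b|=1$ for odd $d$ and integer $s$, while $|\cot\pi b|>1$ for $\frac d2<s<\frac{d+1}2$.

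The next lemma is due to Frank [F1] when $a=0$ and $s<d/2$. The proof here is different.

**Lemma 4.** *Let $a,t\ge0$ and $a+t<s$. For $u\in\mathcal D$, $f=|x|^{-a}u$ and $k>0$,*
$$h[u]+k^{2s}\|u\|^2\ge c\,k^{2(s-a)}\int(1+|\zeta/k|^2)^t|\tilde f(\zeta)|^2\,d\zeta.\tag{4}$$

*Proof.* By scaling take $k=1$. It suffices to bound $\|(-\Delta)^{t/2}f\|^2$ for all admissible $a,t$, since this includes $t=0$. The case $a=t=0$ is trivial, so let $\eta=s-a-t\in(0,s)$.

We have $f=|x|^{t-d/2}e^{\eta\tau}v$. By (3) and Lemma 3, with $t$ in place of $s$,
$$\|(-\Delta)^{t/2}f\|^2\le C\sum_\ell\int\Lambda^{2t}\|\hat v_\ell(\xi+i\eta)\|^2\,d\xi.$$
Let $F(z)$ be a coefficient of $\hat v_\ell(z)$ in an orthonormal basis of spherical harmonics. It is entire, and bounded on the strip $0\le\operatorname{Im}z\le s$.

Let $P_0,P_1$ be the Poisson kernels, at height $\eta$, of the lower and upper edges of the strip. They are positive, bounded and exponentially decaying, with masses $1-\eta/s$ and $\eta/s$. By subharmonicity,
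$$\log|F(\cdot+i\eta)|^2\le P_0*\log|F|^2+P_1*\log|F(\cdot+is)|^2.$$
Put $\mu_\ell=m_\ell-\mathcal C$. Adding $P_0*\log\mu_\ell$ and applying Jensen's inequality gives
$$e^{P_0*\log\mu_\ell}\,|F(\cdot+i\eta)|^2\le P_0*(\mu_\ell|F|^2)+P_1*|F(\cdot+is)|^2.\tag{5}$$
The function $\log\min(1,\xi^2)$ is integrable, and $\Lambda(\xi')\ge\Lambda(\xi)/(1+|\xi-\xi'|)$. So Lemma 3 gives
$$P_0*\log\mu_\ell\ge2(s-\eta)\log\Lambda-C\ge2t\log\Lambda-C,$$
uniformly in $\ell$. Integrate (5) in $\xi$ and sum over the basis. By (3), the right side becomes at most $h[u]+\|u\|^2$. ∎

## 3. Proof of Theorem 1

We use the majorization argument of Hundertmark, Lieb and Thomas [HLT], in the form of [HLW]. Call a kernel *admissible* if it has the form
$$\int e^{i\zeta\cdot(\phi(x)-\phi(y))}\,dP(\zeta),$$
with $\phi$ a measurable map into a Euclidean space and $P$ a probability measure. Let $\lambda_j(T)$ denote the $j$-th largest eigenvalue of $T$.

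**Lemma 5.** *Let $0\le U\in L^1$. Suppose the strictly positive kernels $\mathcal K_1,\dots,\mathcal K_n$ and the quotients $\mathcal K_j/\mathcal K_{j+1}$ are admissible. Then the operators $T_j=U^{1/2}\mathcal K_jU^{1/2}$ satisfy $\sum_j\lambda_j(T_j)\le\int U$.*

*Proof.* Each $T_j$ is nonnegative with trace $\int U$. For $j<n$, $T_j$ is an average of unitary conjugates of $T_{j+1}$. The function $\Sigma_j=\lambda_1+\dots+\lambda_j$ is convex and unitarily invariant, so $\Sigma_j(T_j)\le\Sigma_j(T_{j+1})$. Induction gives $\sum_{i\le j}\lambda_i(T_i)\le\Sigma_j(T_j)\le\int U$. ∎

**Sufficiency.** Assume (2). Put $a=\nu/(2p)$ and $U=|x|^{2a}V$. With $f=|x|^{-a}u$,
$$\int U^p=\int V^p|x|^\nu,\qquad \int V|u|^2=\int U|f|^2,\qquad 2(s-a)p=d+2s\gamma.$$
So we may use (4) with $\frac d{2p}<t<s-a$. Hölder's and Sobolev's inequalities then give
$$\int V|u|^2\le C\|U\|_p\,k^{-2s\gamma/p}\big(h[u]+k^{2s}\|u\|^2\big),$$
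which is the infinitesimal form bound. It remains to bound $\sum E_j^\gamma$. This also proves discreteness of the negative spectrum.

*The case $p>1$.* We follow [F1]. Choose $t$ as above with also $t<d/2$. By the Cwikel–Lieb–Rozenblum inequality [C], $(-\Delta)^t-Z$ has at most $C\int Z_+^{d/2t}$ negative eigenvalues. With (4) this gives
$$\#\{j:E_j>k^{2s}\}\le Ck^d\int\big(Ck^{-2(s-a)}U-1\big)_+^{d/2t}\,dx.$$
Integrate against $2s\gamma k^{2s\gamma-1}dk$. The integral converges because $p>d/(2t)$, and we obtain $\sum E_j^\gamma\le C\int U^p$.

*The case $p=1$.* Choose $0<\vartheta<\min(2,2s\gamma)$ and $t=(d+\vartheta)/2$. The function $e^{-|x|^\vartheta}$ is the characteristic function of a positive continuous probability density $\varrho$, with $\varrho(\zeta)\sim c|\zeta|^{-d-\vartheta}$ at infinity [BG]. Put $\varrho_k(\zeta)=k^{-d}\varrho(\zeta/k)$. Then (4) gives
$$h[u]+k^{2s}\|u\|^2\ge ck^{2s\gamma}\int|\tilde f|^2\varrho_k^{-1}\,d\zeta.$$

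Take $k_1\ge\dots\ge k_n>0$ with $k_j^{2s}<E_j$. On a $j$-dimensional space of functions $f$, the integral $\int U|f|^2$ exceeds the right side with $k=k_j$. Therefore
$$\lambda_j\big(U^{1/2}\varrho_{k_j}(-i\nabla)U^{1/2}\big)\ge ck_j^{2s\gamma}.$$
The operator $\varrho_{k_j}(-i\nabla)$ has kernel $(2\pi)^{-d}\mathcal K_j$, where $\mathcal K_j(x,y)=\exp(-k_j^\vartheta|x-y|^\vartheta)$. These kernels and their successive quotients are admissible. Lemma 5 gives $\sum k_j^{2s\gamma}\le C\int U$. Now let $k_j^{2s}\uparrow E_j$; since $n$ is arbitrary, (1) follows.

**Necessity.**

* Let $p<1$. Fix $u\in\mathcal D$ with $u(x_0)\ne0$, and let $V$ approximate a large multiple of $\delta_{x_0}$. Then $E_1\ge1$, while the right side of (1) tends to $0$.
* Let $\nu<0$. Choose nonzero $u,V\in C_c^\infty$, $V\geq0$, with $\|(-\Delta)^{s/2}u\|^2+\|u\|^2\le\int V|u|^2$, and translate both to infinity. Since $\mathcal C\ge0$, the same contradiction results.
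* Let $\gamma=0$. Take a spherical harmonic $Y$ of degree $\ell$ with $m_\ell(0)=\mathcal C$. Let $v_n=\chi(\tau/n)Y$, where $\chi\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. By (3), $h[u_n]=O(1/n)$. So every positive multiple of a nonzero radial $0\le V\in\mathcal D$ produces a negative eigenvalue, contradicting (1). ∎

**Remark.** The general half-line form of [EE, Theorem 2.3] is
$$\int_0^\infty\big|\big(x^{-\alpha}(x^{-\beta}u)'\big)'\big|^2x^{2\alpha+2\beta}dx=\int\big(\xi^2+(\beta-\tfrac32)^2\big)\big(\xi^2+(\alpha+\beta-\tfrac12)^2\big)|\hat v|^2d\xi.$$
Its symbol is at least $\xi^4$, and the proof of Lemma 4 works equally well with $\min(1,\xi^4)$. So (1) holds for this form in the whole range (2), for all real $\alpha,\beta$, with a constant independent of $\alpha$ and $\beta$. This removes the restrictions $\alpha,\beta\ge0$, $\nu\le2\beta$ and $\nu<3$ of [EE].

## 4. The lower bound and Theorem 2(a)

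We always have $L_\gamma\ge L_\gamma^{(1)}$. Indeed, let $u\in\mathcal D$ and $\alpha|u(x)|^2>h[u]+\|u\|^2$. Potentials approximating $\alpha\delta_x$ have $E_1\ge1$, so $1\le L_\gamma\alpha|x|^\nu$. Now optimize over $\alpha$, $u$ and $x$.

Let $d=s=1$. We work on the half-line, where
$$(H+E)^{-1}(r,r')=\sqrt{rr'}\,I_0(\sqrt E r)K_0(\sqrt Er')\qquad(r\le r').$$
Let $g_E(r)$ be the diagonal of this kernel, and let $\phi_E(r)=\frac12\log(I_0/K_0)(\sqrt Er)$. The Wronskian identity gives $\phi_E'=1/(2g_E)$, and
$$(H+E)^{-1}(r,r')=\sqrt{g_E(r)g_E(r')}\;\mathcal K_E(r,r'),\qquad \mathcal K_E(r,r')=e^{-|\phi_E(r)-\phi_E(r')|}.$$

The diagonal $g_E$ of the resolvent decreases in $E$. So for $E\ge E'$ the function $\psi=\phi_E-\phi_{E'}$ is nondecreasing, and hence $\mathcal K_E/\mathcal K_{E'}=e^{-|\psi(r)-\psi(r')|}$. All these kernels are admissible, with $P$ the Cauchy distribution.

Put $U=r^\nu V$. Since $E^\gamma g_E(r)\le L_\gamma^{(1)}r^\nu$, the Birman–Schwinger principle gives, for $E_j>0$,
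$$E_j^\gamma=\lambda_j\big(E_j^\gamma V^{1/2}(H+E_j)^{-1}V^{1/2}\big)\le L_\gamma^{(1)}\lambda_j\big(U^{1/2}\mathcal K_{E_j}U^{1/2}\big).$$
Sum over $j$ and apply Lemma 5. ∎

## 5. Proof of Theorem 2(b)

The factorization just used is special to second order. In general we argue by induction on the number of eigenvalues. For a nearly optimal potential the first eigenvalue dominates. We remove it by imposing a zero at a point where its weighted density is largest. This constraint slightly improves the inequality for the remaining eigenvalues, and the improvement absorbs the error terms.

### 5.1. Setting

If $d=1$ and $s\in\mathbb N$ we work on one half-line. Then $M=\mathbb R$ and only $\ell=0$ occurs.

Put $\kappa=2s-d$ and $\varepsilon=2s\gamma$. We always assume $\varepsilon$ is small in terms of $d$ and $s$; in particular $\varepsilon\le\min(1,\kappa/2)$. Constants $C$ depend only on $d$ and $s$. Points $x,x',x_0,x_1\in M$ have first coordinates $\tau,\tau',\tau_0,\tau_1$.

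Divide $h$, $\|u\|^2$ and $\int V|u|^2$ by $B$, and regard them as forms in $v$. This does not change the eigenvalues. We keep the name $h$.

Let $\bar v(\tau)$ be the spherical mean of $v$, and let $\|v\|_s^2=\sum_\ell\int\Lambda^{2s}\|\hat v_\ell\|^2d\xi$. This is a norm on $H^s(M)$, so $\sup|v|\le C\|v\|_s$. By Lemma 3,
$$h[v]=\int\mu\,|\hat{\bar v}|^2d\xi+h[v-\bar v],\qquad h[v-\bar v]\asymp\|v-\bar v\|_s^2,\tag{6}$$
where $\mu(\xi)\asymp\xi^2(1+|\xi|)^{2s-2}$, and $\mu(\xi)=\xi^2+O(\xi^4)$ near $0$.

By Lemma 4, the form domain $\mathcal Q$ consists of continuous functions, and point evaluations are bounded. The form of $H+e^{-2s\sigma}$ is
$$h_\sigma[v]=h[v]+B^{-1}\int_Me^{2s(\tau-\sigma)}|v|^2.$$
Let $G_\sigma(x,x')$ be its reproducing kernel, which is real. The potential energy is $\int|v|^2dq$, where $dq=B^{-1}V|x|^\kappa dx$. Put
$$dW=e^{-\varepsilon\tau}dq,\qquad |W|=W(M),\qquad e_j=E_j^\gamma,\qquad L=\sup_xe^{\varepsilon(\tau-\sigma)}G_\sigma(x,x).$$
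By translation invariance, $L=BL_\gamma^{(1)}$ for every $\sigma$. We must prove
$$\sum_je_j\le L|W|.\tag{7}$$
By monotone convergence in the min–max principle, it suffices to treat $q$ with a bounded, compactly supported density. We assume this from now on.

### 5.2. Preliminary estimates

**Lemma 6.** *For all $x,x'\in M$, $\sigma\in\mathbb R$ and $v\in\mathcal Q$:*

1. $G_\sigma(x,x)\le Ce^{-\kappa(\tau-\sigma)}$;
2. $|v(x)-v(x')|^2\le(|\tau-\tau'|+C)\,h[v]$;
3. $G_\sigma(x,x)\le(\sigma-\tau)_++C$;
4. $G_\sigma(x,x')\ge\min(\sigma-\tau,\sigma-\tau')-C$.

*Proof.* (1) For $\sigma=0$ this says $\|u\|_\infty^2\le C(h[u]+\|u\|^2)$, which follows from Lemma 4. The general case follows by translation.

(2) Since $\mu^{-1}-\xi^{-2}$ is integrable,
$$\frac1{2\pi}\int\frac{|e^{i\xi\tau}-e^{i\xi\tau'}|^2}{\mu(\xi)}\,d\xi\le|\tau-\tau'|+C.$$
Hence $|v(x)-v(x')|\le(|\tau-\tau'|+C)^{1/2}h[\bar v]^{1/2}+Ch[v-\bar v]^{1/2}$. Apply the Cauchy–Schwarz inequality and (6).

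(3) For $\tau\ge\sigma$ use part 1. Otherwise choose $x'$ with $\sigma\le\tau'\le\sigma+1$ and $|v(x')|^2\le C(h_\sigma[v]-h[v])$. Then use part 2 and Cauchy–Schwarz.

(4) We first show $G_\sigma(x,x)\ge T-C$, where $T=\sigma-\tau$. We may assume $T\ge2$. Take the tent function supported on $[\tau-T^2,\sigma]$ with peak value $T$ at $\tau$. Its Dirichlet integral is $T+1$, and its second derivative has total variation at most $4$.

Let $v$ be its convolution with a fixed mollifier supported in $[-1,1]$. Fix an integer $n\ge\max(s,2)$. Since $\mu\le\xi^2+C(\xi^4+\xi^{2n})$, we get $h_\sigma[v]\le T+C$. Also $v(\tau)\ge T-1$. This proves the diagonal bound.

By part 2, $G_\sigma(x,x)+G_\sigma(x',x')-2G_\sigma(x,x')\le|\tau-\tau'|+C$. This gives the general case. ∎

With $t=\varepsilon(\sigma-\tau)$, parts 1 and 3 give $e^{-t}G_\sigma(x,x)\le\varepsilon^{-1}t_+e^{-t}+C$. Together with part 4 this shows
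$$L=\frac1{e\varepsilon}+O(1),\tag{8}$$
which is the asserted asymptotic formula for $L_\gamma^{(1)}$. Since $t_+e^{-t}<0.17<1/(2e)$ outside $[\frac15,3]$, we also get
$$e^{\varepsilon(\tau-\sigma)}G_\sigma(x,x)\ge L/2\quad\Longrightarrow\quad\tfrac15\le\varepsilon(\sigma-\tau)\le3.\tag{9}$$

For $v\in C_c^\infty(M)$ define its slowly varying part $y=y(\tau)$ by
$$\hat y=\mathbf 1_{[-1,1]}\min(1,\sqrt\mu/|\xi|)\,\hat{\bar v}.$$
The multiplier is $1+O(\xi^2)$ near $0$, so (6) gives
$$\int|y'|^2\le h[v],\qquad \sup|v-y|^2+\|v-y\|_s^2\le Ch[v].\tag{10}$$

### 5.3. Nearly optimal potentials have a dominant eigenvalue

**Lemma 7.** *For each $\theta>0$ there are $\delta\in(0,\frac18]$ and $\varepsilon_1>0$ such that, for $\varepsilon<\varepsilon_1$ and every $q$,*
$$\sum_je_j\ge(1-\delta)L|W|\quad\Longrightarrow\quad\sum_{j\ge2}e_j\le\theta L|W|.$$

*Proof.* Put $\lambda=\varepsilon^{1/3}$. Let $Q(\tau)d\tau$ be $(1-\lambda)^{-2}$ times the $\tau$-marginal of $q$. Let $\varphi$ solve $-\varphi''=Q\varphi$ with $\varphi=1$ near $-\infty$, and let $z_1<z_2<\cdots$ be its zeros.

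*Step 1: reduction to the zeros.* Fix $\sigma$. For $v\in C_c^\infty(M)$ put
$$y_\sigma=(y-y(\sigma))\mathbf 1_{\tau<\sigma},\qquad r=v-y_\sigma.$$
By (10) and Lemma 6(1), $|r(x)|^2\le C\min(1,e^{-\kappa(\tau-\sigma)})h_\sigma[v]$. Since $r(x)$ is linear in $v$, the form $\int|r|^2dq$ has trace at most
$$J(\sigma)=C\int\min(1,e^{-\kappa(\tau-\sigma)})\,dq$$
relative to $h_\sigma$, on any finite-dimensional space $F\subset C_c^\infty(M)$.

Suppose $\int|v|^2dq>h_\sigma[v]$ on $F\setminus\{0\}$. On a subspace of $F$ of codimension at most $\lambda^{-2}J(\sigma)$ we have $\int|r|^2dq\le\lambda^2h_\sigma[v]$. For nonzero $v$ in that subspace, the triangle inequality and (10) give
$$\int Q|y_\sigma|^2>h_\sigma[v]\ge\int|y_\sigma'|^2.$$
Since $y_\sigma$ vanishes on $[\sigma,\infty)$, Sturm's oscillation theorem yields
$$N(\sigma):=\#\{j:e_j>e^{-\varepsilon\sigma}\}\le\#\{j:z_j<\sigma\}+\lambda^{-2}J(\sigma).$$

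Integrate $N$ and $(N-1)_+$ against $\varepsilon e^{-\varepsilon\sigma}d\sigma$. The integral of $J$ is at most $C|W|$, and $\lambda^{-2}\le C\lambda L$ by (8). So
$$\sum_{j\ge i}e_j\le\sum_{j\ge i}e^{-\varepsilon z_j}+C\lambda L|W|\qquad(i=1,2).\tag{11}$$

*Step 2: a Lyapunov inequality.* Put $z_0=-\infty$ and $l_j=z_j-z_{j-1}$. On $(z_{j-1},z_j)$, with $T=z_j-\tau$, we have
$$\int\varphi'^2=\int Q\varphi^2,\qquad \varphi(\tau)^2\le T(1-T/l_j)\int\varphi'^2.$$
Therefore $1\le\int_{z_{j-1}}^{z_j}QT(1-T/l_j)\,d\tau$.

Let $\Phi(D)=\sup_{0\le t<D}te^{1-t}(1-t/D)$. This function is increasing, less than $1$ for finite $D$, and $\Phi(\infty)=1$. Multiply the last inequality by $e^{-\varepsilon z_j}=e^{-\varepsilon\tau}e^{-\varepsilon T}$, divide by $\Phi(\varepsilon l_j)$ and sum. This gives
$$\sum_j\frac{e^{-\varepsilon z_j}}{\Phi(\varepsilon l_j)}\le\frac{|W|}{(1-\lambda)^2e\varepsilon}\le(1+C\lambda)L|W|.$$

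On the other hand, the hypothesis and (11) give $\sum_je^{-\varepsilon z_j}\ge(1-\delta-C\lambda)L|W|$. So the terms $e^{-\varepsilon z_j}$ with $\varepsilon l_j\le D$ have sum at most
$$\frac{\Phi(D)}{1-\Phi(D)}(\delta+C\lambda)L|W|.$$
The terms with $j\ge2$ and $\varepsilon l_j>D$ have sum at most $e^{-D}\sum_je^{-\varepsilon z_j}\le2e^{-D}L|W|$. Choose $D$ large, then $\delta$ and $\varepsilon_1$ small, and use (11) with $i=2$. ∎

### 5.4. The effect of imposing one zero

**Lemma 8.** *There is $A=A(d,s)\ge1$ with the following property. Let $w\in\mathcal Q$ satisfy $h_0[w]=1$. Suppose $\rho=e^{\varepsilon\tau}|w|^2$ attains its maximum at $x_0$, and $\rho(x_0)\ge L/2$. If $R\ge1$, $v\in\mathcal Q$ and $v(x_0)=0$, then*
$$e^{\varepsilon\tau}|v(x)|^2\le Ae^{2R}\,(L-\rho(x))\,h[v]\qquad\text{whenever }\varepsilon\tau\le R.$$

*Proof.* By (9), $\varepsilon\tau_0\in[-3,-\frac15]$. If $\rho(x)<L/2$, Lemma 6(2) bounds the left side by $C\varepsilon^{-1}e^{2R}h[v]$. By (8) this suffices.

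Now let $\rho(x)\ge L/2$, so that $\varepsilon\tau\in[-3,-\frac15]$ as well. Write $v=\alpha w+v^\perp$, orthogonally for $h_0$. At every point $x'$, Bessel's inequality gives
$$e^{\varepsilon\tau'}|v^\perp(x')|^2\le(L-\rho(x'))h_0[v].$$
Since $v(x_0)=0$ and $\rho(x)\le\rho(x_0)$,
$$|\alpha|^2\rho(x)\le|\alpha|^2\rho(x_0)=e^{\varepsilon\tau_0}|v^\perp(x_0)|^2\le(L-\rho(x))h_0[v].$$
Consequently
$$e^{\varepsilon\tau}|v(x)|^2\le4(L-\rho(x))\,h_0[v].\tag{12}$$

It remains to replace $h_0$ by $h$. Fix $\chi\in C_c^\infty(-4,-\frac1{10})$ equal to $1$ on $[-3,-\frac15]$, and put $\chi_\varepsilon(\tau)=\chi(\varepsilon\tau)$. We claim that for all $v\in\mathcal Q$,
$$h_0[\chi_\varepsilon v]\le C\mathcal E,\qquad \mathcal E:=h[v]+\varepsilon|v(x_0)|^2.\tag{13}$$
Applying (12) to $\chi_\varepsilon v$ then finishes the proof.

By density it suffices to prove (13) for $v\in C_c^\infty(M)$. On $\operatorname{supp}\chi_\varepsilon$ we have $|v|^2+|y|^2\le C\mathcal E/\varepsilon$, by Lemma 6(2) and (10). So the $L^2$ term in $h_0[\chi_\varepsilon v]$ is at most $Ce^{-s/(5\varepsilon)}\mathcal E/\varepsilon\le C\mathcal E$.

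Next, $h[\chi_\varepsilon(v-y)]\le C\|v-y\|_s^2\le C\mathcal E$. Finally, $\|y^{(k)}\|\le\|y'\|$ for $k\ge1$, because $\hat y$ is supported in $[-1,1]$. For a fixed integer $n\ge s$, Leibniz' rule gives
$$h[\chi_\varepsilon y]\le C\sum_{k=1}^n\|(\chi_\varepsilon y)^{(k)}\|^2\le C\|y'\|^2+C\varepsilon\sup_{\operatorname{supp}\chi_\varepsilon}|y|^2\le C\mathcal E.\qquad∎$$

### 5.5. The induction

For a closed subspace $X\subset\mathcal Q$ of finite codimension, define $e_j(X,q)$ by restricting the min–max principle to $X$. Clearly $e_j(X,q)\le e_j(\mathcal Q,q)$.

Suppose $e_1(X,q)=e^{-\varepsilon\sigma}>0$. The form $\int|v|^2dq$ is weakly sequentially continuous on $\mathcal Q$, so there is a ground state $w\in X$. Normalize it by $h_\sigma[w]=\int|w|^2dq=1$, and put
$$\rho=e^{\varepsilon(\tau-\sigma)}|w|^2,\qquad\rho_*=\max\rho.$$
The maximum exists because $\rho\to0$ as $|\tau|\to\infty$, by Lemma 6. We have
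$$\rho_*\le L,\qquad e_1(X,q)=\int\rho\,dW.\tag{14}$$

**Proposition 9.** *There are $\delta,\varepsilon_0>0$, depending only on $d$ and $s$, such that for $\varepsilon<\varepsilon_0$ and all $N$, $X$, $q$, $w$ as above,*
$$\sum_{j\le N}e_j(X,q)\le\big(L-\delta(L-\rho_*)\big)|W|.\tag{15}$$

Taking $X=\mathcal Q$ and $N\to\infty$ gives (7), and hence Theorem 2(b).

*Proof.* Put $\theta=\frac12(4A)^{-3}$ and take $\delta\le\frac18$ from Lemma 7. No smallness condition on $\varepsilon$ below depends on $N$, $X$ or $q$.

Lemma 7, applied to the unconstrained eigenvalues, and (14) give the following for any $N,X,q$. If $\sum_{j\le N}e_j(X,q)>(1-\delta)L|W|$, then
$$\sum_{j\ge2}e_j(X,q)\le\theta L|W|,\qquad e_1(X,q)\ge\tfrac34L|W|,\qquad\rho_*\ge\tfrac34L.\tag{16}$$

We use induction on $N$. Put $S=\sum_{j=2}^Ne_j(X,q)$. If $S=0$, and in particular if $N=1$, then (15) follows from (14). It is also trivial if its left side is at most $(1-\delta)L|W|$. So assume $S>0$ and (16).

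*Step 1: normalization.* Translate in $\tau$ so that $\sigma=0$. This multiplies both sides of (15) by the same factor. Now $e_1=1$ and $1\le L|W|\le\frac43$. Let $x_0$ be a maximum point of $\rho$. By (9), $\varepsilon\tau_0\in[-3,-\frac15]$.

Define $R$ by $S=e^{-3R}$. Since $S\le2\theta$, we have $e^R\ge4A$, so $R\ge1$. Put
$$M_-=\{\varepsilon\tau\le R\},\qquad M_+=\{\varepsilon\tau>R\},\qquad\Delta=\int_{M_-}(L-\rho)\,dW.$$
By Lemma 6(1) and (8),
$$\rho\le Ce^{-\kappa R/(2\varepsilon)}\le L/3\quad\text{on }M_+.\tag{17}$$
Since $\int(L-\rho)\,dW=L|W|-1\le\frac13$, it follows that
$$LW(M_+)\le\tfrac12,\qquad W(M_-)\ge\tfrac12|W|.\tag{18}$$

It suffices to prove
$$S\le\frac\Delta2+\int_{M_+}(L-\rho)\,dW.\tag{19}$$
Indeed, adding $e_1=\int\rho\,dW$ and using (18) then gives
$$e_1+S\le L|W|-\frac\Delta2\le L|W|-\frac14(L-\rho_*)|W|.$$

*Step 2: removing the first eigenvalue.* Put $\eta=Ae^{2R}\Delta$. Then
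$$\eta S=Ae^{-R}\Delta\le\Delta/4.\tag{20}$$
If $\eta\ge\frac12$, this already gives (19). So assume $\eta<\frac12$, and put
$$X'=\{v\in X:v(x_0)=0\},\qquad q'=(1-\eta)^{-1}\mathbf 1_{M_+}q.$$
Primes will refer to the pair $(X',q')$.

For $v\in X'$, Lemma 8 gives $\int_{M_-}|v|^2dq\le\eta h[v]$. Hence
$$h[v]-\int|v|^2dq\ge(1-\eta)\Big(h[v]-\int|v|^2dq'\Big).$$
Since $X'$ has codimension one in $X$, we get $e_{j+1}(X,q)\le e_j'$. By the induction hypothesis and (18),
$$S\le S':=\sum_{j\le N-1}e_j'\le L|W'|\le1.\tag{21}$$

*Step 3: the gain from the constraint.* With $c_0=e^{-3}/288$, we claim that
$$S'\le(1-c_0\delta/R)\,L|W'|.\tag{22}$$
This is clear if $S'\le(1-\delta)L|W'|$. Otherwise (16) holds for $(X',q')$. With (21) it gives $\frac34e^{-3R}\le e_1'\le1$, and hence $0\le\varepsilon\sigma'\le3R+1$.

Let $x_1$ be a maximum point of $\rho'$. By (9) and the location of $x_0$,
$$\tfrac15\le\varepsilon(\sigma'-\tau_1)\le3,\qquad\tfrac15\le\varepsilon(\sigma'-\tau_0)\le3R+4.$$
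For small $\varepsilon$, Lemma 6 therefore gives
$$G_{\sigma'}(x_1,x_0)\ge\frac1{6\varepsilon},\qquad G_{\sigma'}(x_0,x_0)\le\frac{8R}\varepsilon.$$
The ground state $w'$ vanishes at $x_0$, so it is $h_{\sigma'}$-orthogonal to $G_{\sigma'}(\cdot,x_0)$. Bessel's inequality for $G_{\sigma'}(\cdot,x_1)$ yields
$$|w'(x_1)|^2+\frac{G_{\sigma'}(x_1,x_0)^2}{G_{\sigma'}(x_0,x_0)}\le G_{\sigma'}(x_1,x_1).$$
Multiplying by $e^{\varepsilon(\tau_1-\sigma')}\ge e^{-3}$, we obtain
$$L-\rho_*'\ge\frac{c_0}{R\varepsilon}\ge\frac{c_0L}R.$$
The induction hypothesis (15) for $(X',q')$ now proves (22).

*Step 4: conclusion.* Choose $\varepsilon_0$ so small that the bound $Ce^{-\kappa R/(2\varepsilon)}$ in (17) is at most $c_0\delta L/R$ for all $R\ge1$ and $\varepsilon<\varepsilon_0$. Then (21) and (22) give
$$(1-\eta)S\le\Big(L-\frac{c_0\delta L}R\Big)W(M_+)\le\int_{M_+}(L-\rho)\,dW.$$
Adding (20) proves (19) and completes the induction. ∎
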